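\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\SSSS}{\mathfrak{S}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lie}{\operatorname{lie}}

\begin{document}

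\title{The topology of partition posets with\\ bounded or forbidden block sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the poset of partitions of an $n$-set into blocks of size at most
$k$. For $k=2$ it is the face poset of the matching complex, and in general
it carries the homology of the free $k$-step nilpotent Lie algebra.
For every $k$ and all large $n$ we find the lowest dimension in which its
integral homology is non-zero. The answer depends on the largest divisor of
$k+1$ that is a prime power or twice a prime power. For odd $k$ and large $n$
we find all dimensions in which the homology over a given field is non-zero.
For every $k \geq 2$ we determine the range of the rational homology up to
$o(n)$ and show that torsion occurs. We also prove that the poset of
partitions with no block of size $k$ is a wedge of spheres for all $n>k$,
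and we determine the action of the symmetric group on its homology.
\end{abstract}

\section{Introduction}

Given a set $S$ of positive integers, let $\Pi_n^S$ be the poset of
partitions of $\{1,\ldots,n\}$ in which every block size belongs to $S$.
Sylvester~\cite{Sylvester} found the M\"obius function for even block sizes,
and Stanley~\cite{Stanley} found it for block sizes divisible by $d$.
For the latter poset Calderbank, Hanlon and Robinson~\cite{CHR} determined the
action of the symmetric group on the top homology, and Wachs~\cite{Wachs}
proved shellability. Ehrenborg and Jung~\cite{EJ} accounted for the descent
statistics in these results by comparing the poset with a complex of ordered
set partitions. Ehrenborg and Hedmark~\cite{EH} extended this method to a
large class of filters, which includes $\Pi_n^S$ whenever $S$ is closed under
addition. Ehrenborg and Jung asked what can be said about other subposets of
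the partition lattice.

Two of the simplest restrictions do not give filters. One may bound the block
sizes by $k$, or one may forbid the single size $k$. Write $\Delta_n^{\leq k}$
and $\Delta_n^{\neq k}$ for the order complexes of the proper parts of these
posets. Sundaram~\cite{Sundaram} showed that the first is a wedge of spheres
when $n \leq 2k+2$ or $n=3k+2$, and that the second is a wedge of spheres when
$n \leq 2k$. Outside these ranges, detailed results are available mainly for
$k=2$. The complex $\Delta_n^{\neq 2}$ was treated by Bj\"orner and
Welker~\cite{BW}. The complex $\Delta_n^{\leq 2}$ is the barycentric
subdivision of the matching complex. Bouc~\cite{Bouc} computed its rational
homology and discovered $3$-torsion. Bj\"orner, Lov\'asz, Vre\'cica and
\v{Z}ivaljevi\'c~\cite{BLVZ} gave a connectivity bound, which is sharp by work
of Bouc and of Shareshian and Wachs~\cite{SW}. Further torsion was found by
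Jonsson~\cite{Jonsson_torsion}. For general $k$,
Jonsson~\cite[Chapter~18]{Jonsson_book} proved a connectivity bound for the
homotopy equivalent complex of graphs with no large components, and he
examined the case $k=3$ more closely.

The cohomology of $\Delta_n^{\leq k}$ in dimension $n-i-1$ is the multilinear
part of the $i$th homology of the free $k$-step nilpotent Lie algebra.
The rational homology of this Lie algebra is known for $k=2$;
see~\cite{JW,Sigg}. For general $k$ the third homology was computed by Igusa
and Orr~\cite{IO}. To our knowledge it was not known in which weights the
higher homology groups live.

In this paper we locate the homology of $\Delta_n^{\leq k}$ for every $k$.
Write $n=j(k+1)+s$ with $0 \leq s \leq k$, and let $q$ be the largest divisor
of $k+1$ that is a prime power or twice a prime power. For $j \geq 3k^2$ we
show that the lowest dimension with non-zero reduced integral homology is
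$$ \begin{cases}
n-2j-2 & \text{if } s \geq (k+1)/q, \\
n-2j-1 & \text{if } s < (k+1)/q.
\end{cases} $$
This is Theorem~\ref{theorem_lowest}. The elementary lower bound is $n-2j-2$
for $s \geq 1$. Hence it is sharp for all large $n$ when $k \leq 10$, and it
first fails to be sharp for $k=11$. For odd $k$ and large $n$,
Theorem~\ref{theorem_odd} lists exactly the dimensions with non-zero homology
over any given field. For all $k \geq 3$, Corollary~\ref{corollary_rational}
shows that the rational homology fills the dimensions from
$$ \left(1-\frac{1}{\lfloor k/2 \rfloor+1}\right) n
\qquad \text{to} \qquad \left(1-\frac{1}{k}\right) n, $$
up to an error of $o(n)$. It follows from these results that torsion occurs
for every $k \geq 2$. For even $k$ we do not obtain the exact list of
dimensions.

For a forbidden block size we obtain a complete answer.
Theorems~\ref{theorem_forbidden} and~\ref{theorem_wedge} give the homology
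representation and the homotopy type of $\Delta_n^{\neq k}$ for all $n>k$.

Instead of shellings and ordered set partitions we use differential graded
Lie algebras. This rests on the classical link between the partition lattice
and the free Lie algebra; see~\cite{Barcelo,Fresse,Wachs_survey}.
The rational vanishing theorem comes from a Laplacian estimate in the manner
of Garland~\cite{Garland}. For $k=2$ the Laplacian was diagonalized
in~\cite{DW,JW,Sigg}. For the integral results we use a Lie algebra version of
exact sequences of Gruenberg~\cite{Gruenberg} and Quillen~\cite{Quillen}.
It reduces the problem to finding the tensors that commute with a Lie element.
Such tensors turn out to be invariant under a large alternating group, and
this is the source of the prime powers. Prime powers and their doubles play a
similar role in the work of Arone and Brantner~\cite{AB} on quotients of the
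full partition complex.

Open questions are collected in the last section.

\section{Preliminaries}

For posets and order complexes we refer to~\cite{Bjorner,Wachs_survey}, and
for free Lie algebras to~\cite{Reutenauer}. Let $[n]=\{1,\ldots,n\}$ and order
the partition lattice $\Pi_n$ by refinement. We always assume that $1 \in S$,
and we let $\Delta_n^S$ be the order complex of $\Pi_n^S-\{\hz,\ho\}$.

Fix $n$ and a field $\FF$. All vector spaces are graded by the subsets of
$[n]$, that is, $M=\bigoplus_{A \subseteq [n]} M(A)$. The tensor product is
$$ (M \otimes M')(A) = \bigoplus_{A = B \sqcup C} M(B) \otimes M'(C). $$
In other words, we work with $\mathbb{N}^n$-graded spaces and discard the
degrees that are not square-free. The elements of $M(A)$ have \emph{weight}
$|A|$, and $M_a$ denotes the part of weight $a$.

If $M(\emptyset)=0$, then $\Sym^j M$ is a direct sum of tensor products
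indexed by set partitions. Hence symmetric powers preserve
quasi-isomorphisms, and symmetrization identifies $\Sym^j M$ with the
symmetric tensors in $M^{\otimes j}$, over any field. The
Poincar\'e--Birkhoff--Witt theorem also holds in this setting over any field;
see~\cite{Stover}.

Let $V$ have the \emph{letters} $x_1,\ldots,x_n$ as a basis. Let $T$ be the
tensor algebra of $V$. Its basis consists of the words without repeated
letters. Let $L \subseteq T$ be the free Lie algebra, so that
$\dim L(A)=(|A|-1)!$. The algebra $T$ is the enveloping algebra of $L$, and
$L$ is the space of primitive elements for the coproduct $\delta$ of $T$.

For a differential graded Lie algebra $\fg$, let $K(\fg)$ be its
Chevalley--Eilenberg complex. This is the graded symmetric algebra on the
shift $\Sigma\fg$. If $\fg$ is free on a space $G$, then $K(\fg)$ is
quasi-isomorphic to $\FF \oplus \Sigma G$ with the linear part of the
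differential.

For an $L$-module $M$, the groups $H_0(L,M)$ and $H_1(L,M)$ are the cokernel
and the kernel of the action map $V \otimes M \to M$, and the higher groups
vanish. In particular, $H_1(L,-)$ is left exact. Write each $u \in L$ as
$u=\sum_a x_a D_a(u)$ with $D_a(u) \in T$. The class of a Chevalley--Eilenberg
$1$-cycle in $L \otimes M$ is its image under the map
\begin{equation}
u \otimes m \longmapsto \sum_a x_a \otimes D_a(u) \cdot m.
\label{equation_Fox}
\end{equation}

\section{Lie models for restricted partition posets}

\begin{definition}
A differential graded Lie algebra $\fg$ with $\fg(\emptyset)=0$ is a
\emph{model} for $S$ if
\begin{itemize}
\item[(i)] its part of weight $1$ is $V$, placed in degree $0$;
\item[(ii)] $\fg(A)$ is acyclic when $|A| \notin S$;
\item[(iii)] $K(\fg)(A)$ is acyclic when $|A| \in S-\{1\}$.
\end{itemize}
\end{definition}

The complex $K(\fg)([n])$ is the direct sum over $\sigma \in \Pi_n$ of the
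spaces $K_\sigma=\bigotimes_{B \in \sigma} \Sigma\fg(B)$. One part of the
differential preserves $\sigma$ and the other part merges two blocks.
Hence every lower order ideal $I$ of $\Pi_n$ gives a quotient complex
$K_I=\bigoplus_{\sigma \in I} K_\sigma$. For a principal ideal we have
$K_{\leq \pi} \cong \bigotimes_{B \in \pi} K(\fg)(B)$.

\begin{proposition}
Let $\fg$ be a model for $S$, let $I$ be a non-empty lower order ideal of
$\Pi_n$, and let $P=I \cap \Pi_n^S$. Then
$$ H_i(K_I) \cong \HH^{n-i-1}(\Delta(P-\{\hz\});\FF) \otimes \sgn. $$
The isomorphism is compatible with passing to a smaller ideal and with
relabeling.
\label{proposition_model}
\end{proposition}
\begin{proof}
Let $D$ be the total complex of the direct sum of the complexes
$K_{\leq \pi_0}$ over all chains $\pi_0<\cdots<\pi_d$ in $P$. The second
differential is the simplicial coboundary, combined with the projections
$K_{\leq \pi'} \to K_{\leq \pi}$ for $\pi \leq \pi'$.

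By condition~(iii), $K_{\leq \pi_0}$ is acyclic unless $\pi_0=\hz$. Hence $D$
is quasi-isomorphic to the subcomplex given by the chains that start at $\hz$.
This subcomplex is $K_{\hz} \otimes C^*(\Delta(P),\Delta(P-\{\hz\}))$, and
$K_{\hz}$ is the sign representation in degree $n$. Since $\Delta(P)$ is a
cone, $H_i(D)$ is the right-hand side.

The projections also define a chain map $K_I \to D$. Filter both complexes by
the number of blocks of $\sigma$. On the graded pieces we obtain the maps
$K_\sigma \to K_\sigma \otimes C^*(\Delta(P_{\geq \sigma}))$ for
$\sigma \in I$. If $\sigma \in P$, this map is a quasi-isomorphism because
$P_{\geq \sigma}$ has a least element. If $\sigma \notin P$, both sides are
acyclic by condition~(ii).
\end{proof}

\begin{theorem}
Let $\fg$ be a model for $S$ and let $n \geq 2$. Then
\begin{align*}
\HH^{n-i-1}(\Delta_n^S;\FF) \otimes \sgn &\cong H_i(K(\fg))([n])
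 && \text{if } n \notin S, \\
\HH^{n-j-3}(\Delta_n^S;\FF) \otimes \sgn &\cong H_j(\fg)([n])
 && \text{if } n \in S.
\end{align*}
\label{theorem_model}
\end{theorem}
\begin{proof}
In the first case take $I=\Pi_n$. In the second case take $I=\Pi_n-\{\ho\}$.
Then $K_I$ is the quotient of the acyclic complex $K(\fg)([n])$ by
$\Sigma\fg([n])$, so $H_{j+2}(K_I) \cong H_j(\fg)([n])$.
\end{proof}

From now until the end of Section~\ref{section_lowest} we fix $k \geq 2$ and
write
$$ N=k+1, \qquad h=\lfloor k/2 \rfloor, \qquad
R=\bigoplus_{a \geq N} L_a, \qquad \fn=L/R. $$
Thus $\fn$ is the free $k$-step nilpotent Lie algebra. It agrees with $L$ in
weights at most $k$ and vanishes in higher weights, so it is a model for
$S=[k]$. Set $\cH_i(n)=H_i(K(\fn))([n])$. For $n>k$ we conclude that
\begin{equation}
\HH^{n-i-1}(\Delta_n^{\leq k};\FF) \otimes \sgn \cong \cH_i(n).
\label{equation_bounded}
\end{equation}

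\section{Homology that is present over every field}

The first lemma is an elementary bound, in the spirit of those
in~\cite{Jonsson_book,Sundaram}.

\begin{lemma}
If $i \geq 1$ and $\cH_i(n) \neq 0$, then $n \leq k(i-1)+1$.
\label{lemma_top}
\end{lemma}
\begin{proof}
This is clear for $i=1$. Filter $K(\fn)([n])$ by the size of the block that
contains $n$. The graded pieces are direct sums of complexes $K(\fn)(A)$,
shifted by one, with $n-k \leq |A| \leq n-1$. Hence $\cH_i(n) \neq 0$ implies
$\cH_{i-1}(n-a) \neq 0$ for some $1 \leq a \leq k$. Now use induction on $i$.
\end{proof}

To construct cocycles we divide the letters into a set $E$ of \emph{marked}
letters and a set $X$ of \emph{unmarked} letters. Consider a function $\Phi$
on the set of maps $\alpha: X \to E$. Call $\Phi$ \emph{balanced} if its sum
vanishes whenever one value $\alpha(x)$ runs through $E$ and the other values
are kept fixed.

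Let $A \subseteq E$ and $Y \subseteq X$ be ordered sets with $|Y|=|A|-1$.
If $\alpha$ maps $Y$ injectively into $A$, list the images of the elements of
$Y$, followed by the missing element of $A$, and let $F_{Y,A}(\alpha)$ be the
sign of this permutation of $A$. Otherwise let $F_{Y,A}(\alpha)=0$. This is
the fundamental cycle of a chessboard complex; see~\cite{BLVZ,SW}. When one
value $\alpha(y)$ varies, there are either no non-zero terms or two terms of
opposite sign. Hence a product of factors $F_{Y,A}$ whose sets $Y$ partition
$X$ is balanced.

\begin{theorem}
Let $i \geq 2$ and $(h+1)i \leq n \leq k(i-1)+1$. Then $\cH_i(n) \neq 0$ over
every field.
\label{theorem_every_field}
\end{theorem}
\begin{proof}
Write $n=w_1+\cdots+w_i$ with $h+1 \leq w_a \leq k$. Mark $i$ letters
$e^1,\ldots,e^i$, and divide the other letters into sets $X_1,\ldots,X_i$ with
$|X_a|=w_a-1$. Let $y_a$ be obtained by bracketing $e^a$ successively with the
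letters of $X_a$. Since $w_a+w_b>k$, the elements $y_a$ commute in $\fn$.
Hence $z=y_1 \wedge \cdots \wedge y_i$ is a cycle.

Consider the Lie algebra whose basis consists of the unmarked letters and of
symbols $e_Y$, where $e \in E$, $Y \subseteq X$ and $|Y| \leq k-1$. The only
non-zero brackets of basis elements are $[x,e_Y]=-[e_Y,x]=e_{Y \cup \{x\}}$
for $x \notin Y$ and $|Y|<k-1$. It is a quotient of $\fn$. In degree $[n]$ its
$i$-chains have a basis indexed by the maps $\alpha: X \to E$ whose fibers
have size at most $k-1$. The boundary of a basic $(i+1)$-chain is, up to sign,
a sum in which one value $\alpha(x)$ varies. Hence a balanced function that is
supported on such maps is a cocycle. The cycle $z$ is sent to the map
$\alpha_0$ with fibers $X_1,\ldots,X_i$.

Place the letters of $X_a$ in column $a$ of a table with $k-1$ rows and $i$
columns, with at most one letter in each cell. There are $ki-n \geq k-1$ empty
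cells. By placing them column after column in cyclically consecutive rows, we
can arrange that every row has an empty cell. For each row, let $Y$ be its set
of letters, and let $A$ consist of the marked letters of its occupied columns
and of one empty column. Let $\Phi$ be the product of the factors $F_{Y,A}$.

The function $\Phi$ is balanced. If $\Phi(\alpha) \neq 0$, then each fiber of
$\alpha$ contains at most one letter from each row. Finally,
$\Phi(\alpha_0)=\pm 1$. Hence $z$ is not a boundary.
\end{proof}

\section{The rational homology}

In this section $\FF=\mathbb{R}$. Declare the words to be orthonormal, and
choose a homogeneous orthonormal basis $\{u_a\}$ of $\fn$ with
$[u_a,u_b]=\sum_c f_{ab}^c u_c$. We regard $\fn$ as an ordinary
finite-dimensional Lie algebra. Then $K(\fn)([n])$ is one multigraded piece of
its exterior algebra. Let $\varepsilon_a$ be exterior multiplication by $u_a$,
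and let $\iota_a$ be its adjoint. Define
$$ \mathsf{B}_c=\sum_{a<b} f_{ab}^c \iota_b \iota_a, \qquad
\mathsf{A}_a=\sum_{b,c} f_{ab}^c \varepsilon_c \iota_b, \qquad
\mathsf{Q}=\sum_{c,d} \sum_{a<b} f_{ab}^c f_{ab}^d \varepsilon_d \iota_c. $$
Up to sign, the differential is $\partial=\sum_c \varepsilon_c \mathsf{B}_c$.
If $\beta: \bigwedge^2 \fn \to \fn$ is the bracket, then $\mathsf{Q}$ is the
derivation that extends $\beta\beta^*$. The next identity is a formula of
Weitzenb\"ock type.

\begin{lemma}
We have
$$ \partial^*\partial+\partial\partial^*
= \sum_c \mathsf{B}_c^* \mathsf{B}_c
+ \sum_a \mathsf{A}_a \mathsf{A}_a^* - \mathsf{Q}. $$
\label{lemma_Laplacian}
\end{lemma}
\begin{proof}
The operator $\mathsf{B}_d$ commutes with $\iota_c$, and $\mathsf{B}_c^*$
commutes with $\varepsilon_d$. Hence the left-hand side equals
$$ \sum_c \mathsf{B}_c^* \mathsf{B}_c
+ \sum_{c,d} \varepsilon_d [\mathsf{B}_d,\mathsf{B}_c^*] \iota_c. $$
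The anticommutation relations give
$$ [\mathsf{B}_d,\mathsf{B}_c^*]
= \sum_{a<b} f_{ab}^d f_{ab}^c
- \sum_{a,b,b'} f_{ab}^d f_{ab'}^c \varepsilon_{b'} \iota_b. $$
So the second sum is $\mathsf{Q}-\mathsf{W}$, where
$\mathsf{W}=\sum f_{ab}^d f_{ab'}^c
\varepsilon_d \varepsilon_{b'} \iota_b \iota_c$.
The same relations give
$\sum_a \mathsf{A}_a \mathsf{A}_a^*=2\mathsf{Q}-\mathsf{W}$.
\end{proof}

\begin{theorem}
There is a constant $C$, depending only on $k$, with the following property.
If $\cH_i(n) \neq 0$ over $\QQ$, then
$$ n \geq (h+1)i - C \cdot i^{1-2^{-h}}. $$
\label{theorem_rational}
\end{theorem}
\begin{proof}
All implied constants below depend only on $k$. We may assume $i \geq 2$.
Let $z=\sum_\sigma z_\sigma$ be a harmonic chain of norm $1$. View the numbers
$\|z_\sigma\|^2$ as a probability distribution on the partitions with $i$
blocks, and let $m_s$ be the number of blocks of size $s$.

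The norm of $\beta$ in degree $B$ depends only on $|B| \leq k$. Hence
$\langle \mathsf{Q}z,z \rangle=O(i)$, and Lemma~\ref{lemma_Laplacian} gives
$\sum_c \|\mathsf{B}_c z\|^2=O(i)$. Setting
$w=\sum_{a<b} (u_a \wedge u_b) \otimes \iota_b \iota_a z$, we can write this as
\begin{equation}
\|(\beta \otimes 1)w\|^2=O(i).
\label{equation_Garland}
\end{equation}
Let $w_{s,t}$ be the component of $w$ whose first factor lies in
$\fn_s \wedge \fn_t$. Then
$$ \|w_{s,s}\|^2=\EE\binom{m_s}{2}, \qquad
\|w_{t,t'}\|^2=\EE(m_t m_{t'}) \leq i \cdot \EE(m_t)
\quad \text{for } t<t'. $$

Let $s \leq h$, so that $2s \leq k$. A word of length $2s$ determines its two
halves. Hence the map $u \wedge v \mapsto uv-vu$ multiplies norms by
$\sqrt{2}$ on the square-free part of $\bigwedge^2 \fn_s$. Now take the
component of~\eqref{equation_Garland} whose first factor has weight $2s$.
By the triangle inequality,
$$ \|w_{s,s}\|^2 = O\Big(i+\sum_{t<s} \|w_{t,2s-t}\|^2\Big). $$
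Therefore $\EE(m_s)^2=O\big(i+i\sum_{t<s} \EE(m_t)\big)$. By induction on $s$
we obtain $\EE(m_s)=O(i^{1-2^{-s}})$.

Every partition with $i$ blocks satisfies
$n \geq (h+1)i-h(m_1+\cdots+m_h)$. Taking expectations proves the theorem.
\end{proof}

Combining this with Lemma~\ref{lemma_top} and
Theorem~\ref{theorem_every_field} gives the following result.

\begin{corollary}
Fix $k \geq 3$. The reduced rational homology of $\Delta_n^{\leq k}$ is
non-zero in every dimension $d$ with
$$ n-\frac{n}{h+1}-1 \leq d \leq n-\frac{n-1}{k}-2. $$
It vanishes above this range, and it vanishes in all dimensions that lie more
than $O(n^{1-2^{-h}})$ below it.
\label{corollary_rational}
\end{corollary}

\section{An exact sequence}

We return to an arbitrary field. The ideal $R$ and its symmetric powers are
$L$-modules under the adjoint action.

\begin{proposition}
For $j \geq 1$ there is an exact sequence
$$ 0 \to H_{2j}(K(\fn)) \to H_0(L,\Sym^j R)
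\xrightarrow{\;d\;} H_1(L,\Sym^{j-1} R) \to H_{2j-1}(K(\fn)) \to 0, $$
where $d$ is induced by
$r_1 \cdots r_j \mapsto \sum_a r_a \otimes r_1 \cdots \widehat{r_a} \cdots r_j$.
\label{proposition_sequence}
\end{proposition}
\begin{proof}
Make $L \oplus \Sigma R$ into a differential graded Lie algebra. The
differential is the inclusion of $R$, the algebra $L$ acts on $\Sigma R$, and
$[\Sigma R,\Sigma R]=0$. The projection to $\fn$ is a quasi-isomorphism.
Hence $K(\fn)$ is quasi-isomorphic to the total complex of the spaces
$\bigwedge^a L \otimes \Sym^j R$, placed in degree $a+2j$.

Filter by $j$. The first page of the spectral sequence consists of the groups
$H_a(L,\Sym^j R)$, which vanish for $a \geq 2$. The first differential is $d$.
The later differentials raise $a$ by at least $3$, so they vanish.
\end{proof}

The module $\Sym^j R$ lives in weights at least $jN$. This gives the next
corollary. Its first sentence is the homological form of the connectivity
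bound in~\cite[Chapter~18]{Jonsson_book}.

\begin{corollary}
We have $\cH_{2j}(n)=0$ for $n<jN$, and $\cH_{2j+1}(n)=0$ for $n \leq jN$.
For $n<(j+1)N$ we have $\cH_{2j+1}(n) \cong H_1(L,\Sym^j R)([n])$.
\label{corollary_bound}
\end{corollary}

\section{Cycles from powers}

Call a positive integer $q$ \emph{admissible} for $\FF$ if $q=p^a$ or $q=2p^a$
with $a \geq 0$, where $p$ is the characteristic of $\FF$. In characteristic
zero the admissible integers are $1$ and $2$. Define
$$ g(\FF)=N/q, \quad
\text{where $q$ is the largest admissible divisor of $N$.} $$

For $\epsilon=\pm 1$, let $\binom{q}{t}_\epsilon$ be the sum of
$\epsilon^{\operatorname{inv}}$ over all shuffles of $t$ objects with $q-t$
objects. Then $\binom{q}{t}_{-1}$ is zero if $q$ is even and $t$ is odd.
Otherwise it equals $\binom{\lfloor q/2 \rfloor}{\lfloor t/2 \rfloor}$.
Hence $q$ is admissible exactly when, for one of the two signs $\epsilon$,
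\begin{equation}
\binom{q}{t}_\epsilon=0 \ \text{ in } \FF \qquad \text{for all } 0<t<q.
\label{equation_admissible}
\end{equation}

Let $q \geq 2$ be an admissible divisor of $N$. Take $\epsilon=1$ if $q$ is a
power of the characteristic. Otherwise $q$ is even and we take $\epsilon=-1$.
Let $y_1,\ldots,y_m$ be Lie monomials of weight at least $N/q$ on disjoint
sets of letters. Adjoin scalars $\theta_1,\ldots,\theta_m$ with
$\theta_a\theta_b=\epsilon\,\theta_b\theta_a$ for $a \neq b$, and set
$$ \xi=\sum_a \theta_a y_a, \qquad
\ell=\xi^q=\sum_{|I|=q} \theta_I \ell_I. $$
Here $\theta_I$ is the increasing product of the $\theta_a$ with $a \in I$.
These products are central. By~\eqref{equation_admissible} the element $\ell$
is primitive, so each $\ell_I$ lies in $R$. Let $f_j$ be the sum of the
products $\theta_{I_1}\ell_{I_1} \cdots \theta_{I_j}\ell_{I_j}$ in $\Sym^j R$
over all unordered collections of $j$ disjoint sets of size $q$. Since $\xi$
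commutes with its own power, we have
\begin{equation}
\xi \cdot f_j=(\xi\ell-\ell\xi) f_{j-1}=0.
\label{equation_commute}
\end{equation}

\begin{proposition}
If $j \geq 1$ and $g(\FF) \leq s<N$, then $\cH_{2j+1}(jN+s) \neq 0$.
\label{proposition_odd}
\end{proposition}
\begin{proof}
Take $q=N/g(\FF)$ and $m=jq+1$. Let $y_1$ have weight $s$, and let the other
$y_a$ have weight $g(\FF)$. By~\eqref{equation_commute}, the coefficient of
$\theta_1 \cdots \theta_m$ in $\xi \otimes f_j$ is a $1$-cycle. It has the
form $\sum_a \pm y_a \otimes f^{(a)}$, where $f^{(a)}$ is the coefficient in
$f_j$ of the product of the $\theta_b$ with $b \neq a$.

Choose a letter $x_b$ with $D_b(y_1) \neq 0$. Under~\eqref{equation_Fox}, the
component of our cycle at $x_b$ is $\pm D_b(y_1) \cdot f^{(1)}$.
Symmetrization followed by multiplication is a map of $L$-modules from
$\Sym^j R$ to $T$. It sends $f^{(1)}$ to the signed sum $v \neq 0$ of all
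products of $y_2,\ldots,y_m$. Apply the adjoint action of $D_b(y_1)$ to $v$.
The words in which the letters of $D_b(y_1)$ come first add up to the product
$D_b(y_1)\,v$, which is non-zero. Hence the cycle has a non-zero class, and
Corollary~\ref{corollary_bound} applies.
\end{proof}

\begin{proposition}
Let $q \geq 2$ be a divisor of $N$ that is a power of the characteristic of
$\FF$. If $j \geq 2$ and $0 \leq s<N/q$, then $\cH_{2j}(jN+s) \neq 0$.
\label{proposition_even}
\end{proposition}
\begin{proof}
Here $\epsilon=1$. Let $m=jq$, and let $f$ be the coefficient of
$\theta_1 \cdots \theta_m$ in $f_j$. We have $d(f_j)=\ell \otimes f_{j-1}$.
Under~\eqref{equation_Fox} this has the same image as
$\xi \otimes \xi^{q-1} \cdot f_{j-1}$, which is zero
by~\eqref{equation_commute}. By Proposition~\ref{proposition_sequence}, it
remains to choose the $y_a$ so that $f$ is non-zero in $H_0(L,\Sym^j R)$.
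We construct a functional that vanishes on $V \cdot \Sym^j R$ but not on $f$.

Mark $jq$ letters and divide them into $j$ ordered groups of $q$ letters.
The first and last letters of a group are its \emph{ends}. Let $\ff$ be the
free Lie algebra on symbols $e_Y$, where $e \in E$ and $Y \subseteq X$.
The unmarked letters $x$ act on $\ff$ by the commuting derivations
$e_Y \mapsto e_{Y \cup \{x\}}$. Let $\varphi$ be the homomorphism from $L$ to
the resulting semidirect product with $\varphi(x)=x$ and
$\varphi(e)=e_\emptyset$.

Given $\alpha: X \to E$, turn each group into a word by replacing every letter
$e$ with $e_{\alpha^{-1}(e)}$. The \emph{weight} of the group is the weight of
this word. Define $\psi_\alpha(r_1 \cdots r_j)$ to be zero unless each $r_a$
contains the marked letters of exactly one group. In that case let it be the
product of the coefficients of the $j$ words in
$\varphi(r_1),\ldots,\varphi(r_j)$. Consider
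$\psi=\sum_\alpha \Phi(\alpha)\psi_\alpha$.

If $x$ is unmarked, then $\psi_\alpha(x \cdot f')$ does not depend on
$\alpha(x)$. Hence $\psi(x \cdot f')=0$ when $\Phi$ is balanced. Suppose next
that $e$ is marked and $\psi_\alpha(e \cdot f') \neq 0$. Then the word of the
group of $e$ occurs in $[e_\emptyset,\varphi(r)]$ for some $r \in R$. So $e$
is an end, the fiber $\alpha^{-1}(e)$ is empty, and the group has weight
greater than $N$. Therefore $\psi$ vanishes on $V \cdot \Sym^j R$ if $\Phi$ is
balanced and satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $\Phi(\alpha) \neq 0$ and a group has weight greater than $N$,
then both of its ends have non-empty fibers.
\end{itemize}

Let $\Phi$ be a product of factors $F_{Y,A}$ of two kinds. There are $s$ large
factors, for which $A$ consists of the four ends of the first two groups.
These use $3s$ unmarked letters. Each remaining unmarked letter gives a small
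factor, for which $A$ is a pair of letters in one group. We use $N-q-s$ small
factors for each of the first two groups and $N-q$ for every other group.
This accounts for all $j(N-q)+s$ unmarked letters. Only the first two groups
can have weight greater than $N$. Such a group receives more than $s$ letters
from the large factors, so one large factor reaches both of its ends. Thus
$(*)$ holds.

Let $g=N/q$ and define $\alpha_0$ as follows. Send the letters of each large
factor to the two ends of the first group and the first letter of the second
group. The first letters of these two groups each receive $g-1-s$ letters from
small factors. Every other marked letter receives $g-1$ letters from small
factors. The pairs $A$ can be chosen so that $\Phi(\alpha_0)=\pm 1$.

Finally, let the $y_a$ be obtained by bracketing each marked letter with the
letters in its fiber under $\alpha_0$. They have weight at least $g$, and
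$\psi(f)=\Phi(\alpha_0) \neq 0$.
\end{proof}

\section{Commuting tensors and the lowest homology}
\label{section_lowest}

We now prove a converse to Proposition~\ref{proposition_odd} for large $j$.
Identify $T_s \otimes \Sym^3(L_N)$ with a space of tensors
$\tau=\sum u \otimes \ell_1 \otimes \ell_2 \otimes \ell_3$ that are symmetric
in the last three factors. Call $\tau$ \emph{commuting} if
$$ \sum (u\ell_1-\ell_1 u) \otimes \ell_2 \otimes \ell_3=0. $$
We view $\tau$ as a function on words of length $s+3N$. The positions form a
\emph{head} of length $s$ and three \emph{windows} of length $N$. The tensor
$\tau$ is commuting exactly when it is invariant under rotating the first
$s+N$ positions by $s$ steps.

\begin{lemma}
If $0<s<g(\FF)$, then every commuting tensor in $T_s \otimes \Sym^3(L_N)$ is
zero.
\label{lemma_commuting}
\end{lemma}
\begin{proof}
Suppose not, and let $s$ be minimal such that a non-zero commuting tensor
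$\tau$ exists. Note that $s<N$. We will show that $N/s$ is an admissible
integer, which contradicts $s<g(\FF)$.

We first show that the head is a Lie element. Let $0<t<s$. Apply $\delta$ to
$u\ell_1-\ell_1 u$ and take the component of weights $(t+N,s-t)$. Since
$\ell_1$ is primitive and $s<N$, we obtain
$$ \sum (u'\ell_1-\ell_1 u') \otimes u'' \otimes \ell_2 \otimes \ell_3=0, $$
where $\sum u' \otimes u''$ is the component of $\delta(u)$ of weights
$(t,s-t)$. The coefficient of each word $u''$ is a commuting tensor with a
head of length $t$, so it vanishes. Hence the head is primitive.

Next cut the positions into \emph{cells} of length $c=\gcd(s,N)$. Each window
has $\nu=N/c \geq 2$ cells. Let $G$ be the group of permutations of the cells
that fix $\tau$. It contains the permutations of the three windows. The
numbers $s/c$ and $s/c+\nu$ are relatively prime. Hence a power of the given
rotation is the cycle $\rho_1$ that rotates the head and the first window by
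one cell. By conjugation, $G$ contains the corresponding cycles $\rho_2$ and
$\rho_3$ for the other two windows.

The product $\rho=\rho_1^{-1}\rho_2$, with $\rho_2$ applied first, is a single
cycle on the first two windows and the last cell of the head. Thus $\rho$ and
$\rho_3$ are cycles whose supports cover all cells and meet in exactly one
cell. Their commutator is a $3$-cycle. It moves the common cell and one
neighbor of that cell in each of the two cycles. Its conjugates under the
powers of $\rho$ and of $\rho_3$ form a connected family of $3$-cycles that
covers all cells. Hence $G$ contains the alternating group.

It follows that $G$ contains the $(\nu+1)$-cycle that rotates the last cell of
the head and the first window. Indeed, if $\nu$ is even, this cycle is even.
If $\nu$ is odd, exchanging two windows is an odd permutation, so $G$ is the
full symmetric group. By fixing the first $s-c$ letters suitably, we obtain a
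non-zero commuting tensor with a head of length $c$. Minimality gives $s=c$.
So the head is a single cell. Since $G$ is transitive, $\tau$ is a sum of
tensor products of Lie elements, one for each cell.

Choose a word on which $\tau$ is non-zero. Then $\tau$ has one value $a$ on
the even rearrangements of its cells and one value $b$ on the odd
rearrangements. Let $0<t<\nu$, and let $e$ and $o$ count the even and the odd
shuffles of $t$ cells with $\nu-t$ cells. The first window is primitive and so
is each cell. Applying $\delta$ to this window therefore gives $ea+ob=0$.
Starting from the word with two cells outside the window exchanged gives
$eb+oa=0$.

If $a+b \neq 0$, then $\binom{\nu}{t}=e+o=0$ in $\FF$ for all $t$. If $a+b=0$,
then $a \neq 0$ and $\binom{\nu}{t}_{-1}=e-o=0$ in $\FF$ for all $t$.
By~\eqref{equation_admissible}, the integer $\nu=N/s$ is admissible.
\end{proof}

Let $M$ be an $L$-module that lives in weights at least $w$. Call $M$
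\emph{$s$-faithful} if the action map $T_a \otimes M_w \to M$ is injective for
all $a \leq s$. The next lemma is a version of the classical principle that
tensor powers of a faithful module are faithful for the enveloping algebra.

\begin{lemma}
If $0<s<g(\FF)$, then $(\Sym^3 R)^{\otimes s}$ is $s$-faithful, with $w=3sN$.
\label{lemma_faithful}
\end{lemma}
\begin{proof}
Let $M=\Sym^3 R$. By Lemma~\ref{lemma_commuting}, the action map
$L_a \otimes M_{3N} \to M$ is injective for $1 \leq a \leq s$.

Let $\tau$ be a non-zero element of $T_a \otimes (M_{3N})^{\otimes s}$ with
$1 \leq a \leq s$. Apply to its first factor the iterated reduced coproduct
with $m$ outputs. Choose $m \leq a$ maximal such that the result $\tau'$ is
non-zero. By maximality, all $m$ outputs of $\tau'$ are primitive.

Now let $\tau$ act, and take the component in which exactly the first $m$
copies of $M$ have weight greater than $3N$. This component is the image of
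$\tau'$ under a tensor product of injective maps. Hence it is non-zero.
\end{proof}

\begin{lemma}
Let $M$ and $M'$ live in weights at least $w$ and $w'$, and let $M$ be
$s$-faithful. Let $1 \leq t \leq s$. If $H_1(L,M')$ vanishes in weights less
than $w'+t$, then $H_1(L,M \otimes M')$ vanishes in weights at most $w+w'+t$.
\label{lemma_free}
\end{lemma}
\begin{proof}
Choose a minimal presentation $0 \to Q \to T \otimes G \to M' \to 0$. Then $G$
lives in weights at least $w'$. Since $H_0(L,Q) \cong H_1(L,M')$, the module
$Q$ lives in weights at least $w'+t$.

The module $M \otimes (T \otimes G)$ is free. Its zeroth homology is
identified with $M \otimes G$ by the map
$m \otimes u \otimes \gamma \mapsto u^\dagger m \otimes \gamma$, where
$\dagger$ is the antipode. Hence $H_1(L,M \otimes M')$ is the kernel of
$H_0(L,M \otimes Q) \to M \otimes G$.

The source vanishes in weights less than $w+w'+t$. In weight $w+w'+t$ it
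equals $M_w \otimes Q_{w'+t}$, which lies in
$M_w \otimes \bigoplus_{a \leq t} T_a \otimes G$. The map is injective there
because $M$ is $s$-faithful.
\end{proof}

\begin{proposition}
If $0<s<g(\FF)$ and $j \geq 3s^2$, then $\cH_{2j+1}(jN+s)=0$.
\label{proposition_vanishing}
\end{proposition}
\begin{proof}
Let $M=(\Sym^3 R)^{\otimes s}$ and $M'=\Sym^{j-3s^2} R$. Viewing symmetric
powers as symmetric tensors, we obtain an embedding of $L$-modules
$\Sym^j R \to M^{\otimes s} \otimes M'$. The hypothesis of
Lemma~\ref{lemma_free} always holds for $t=1$. Apply that lemma successively
with $t=1,\ldots,s$, adding one factor $M$ each time. We find that
$H_1(L,M^{\otimes s} \otimes M')$ vanishes in weights at most $jN+s$.
Since $H_1(L,-)$ is left exact, the same holds for $\Sym^j R$.
Now use Corollary~\ref{corollary_bound}.
\end{proof}

We can now state the main results on bounded block sizes.

\begin{theorem}
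Let $k \geq 2$ and $n=j(k+1)+s$, where $0 \leq s \leq k$ and $j \geq 3k^2$.
\begin{itemize}
\item[(i)] The reduced homology of $\Delta_n^{\leq k}$ vanishes in dimensions
less than $n-2j-2$. Over a field $\FF$, it is non-zero in dimension $n-2j-2$
if and only if $s \geq g(\FF)$.
\item[(ii)] Let $q$ be the largest divisor of $k+1$ that is a prime power or
twice a prime power. The lowest dimension with non-zero reduced integral
homology is $n-2j-2$ if $s \geq (k+1)/q$, and it is $n-2j-1$ otherwise.
\end{itemize}
\label{theorem_lowest}
\end{theorem}
\begin{proof}
Part~(i) follows from equation~\eqref{equation_bounded},
Corollary~\ref{corollary_bound}, and Propositions~\ref{proposition_odd}
and~\ref{proposition_vanishing}.

The minimum of $g(\FF)$ over all fields is $N/q$. So for part~(ii) it remains
to show that $\cH_{2j}(n) \neq 0$ over some field when $s<N/q$. If $N$ is
even, then $(h+1) \cdot 2j=jN \leq n \leq k(2j-1)+1$, and
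Theorem~\ref{theorem_every_field} applies. If $N$ is odd, then $q$ is a prime
power, and Proposition~\ref{proposition_even} applies.
\end{proof}

\begin{theorem}
Let $k \geq 3$ be odd, let $n \geq 3k^2(k+1)$, and let $\FF$ be a field.
Then $\HH_{n-i-1}(\Delta_n^{\leq k};\FF)$ is non-zero if and only if
$$ k(i-1)+1 \;\geq\; n \;\geq\;
\begin{cases}
j(k+1) & \text{if } i=2j, \\
j(k+1)+g(\FF) & \text{if } i=2j+1.
\end{cases} $$
\label{theorem_odd}
\end{theorem}
\begin{proof}
The inequalities are necessary by Lemma~\ref{lemma_top},
Corollary~\ref{corollary_bound} and Proposition~\ref{proposition_vanishing}.
Since $h+1=N/2$, Theorem~\ref{theorem_every_field} shows that they are
sufficient when $n \geq iN/2$. In the remaining cases $i=2j+1$ and $n=jN+s$
with $g(\FF) \leq s<N/2$. These are covered by
Proposition~\ref{proposition_odd}.
\end{proof}

\begin{corollary}
Let $p$ be an odd prime that divides $k+1$, or let $p=2$ when $4$ divides
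$k+1$. For $j \geq 3k^2$ and $n=j(k+1)+g(\FF_p)$, the group
$\HH_{n-2j-2}(\Delta_n^{\leq k};\ZZ)$ is finite and its order is divisible by
$p$. In particular, torsion occurs for every $k \geq 2$. If $k$ is even, the
lowest non-zero reduced homology group is finite for all large $n$.
\end{corollary}
\begin{proof}
We have $g(\FF_p)<g(\QQ)$. So the first claim follows from
Theorem~\ref{theorem_lowest}(i) and the universal coefficient theorem.
For even $k$ we have $h+1>N/2$, so the last claim follows from
Theorems~\ref{theorem_rational} and~\ref{theorem_lowest}(ii).
\end{proof}

\begin{example}
{\rm
Let $k=11$. Then $g(\FF_3)=2$ and $g(\FF_2)=3$, while $g(\FF)=6$ in every
other characteristic. Let $n=12j+s$ with $j$ large. The integral homology in
dimension $n-2j-2$ is zero for $s=0,1$. It is a non-trivial finite $3$-group
for $s=2$. For $s=3,4,5$ it is finite and the primes dividing its order are
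$2$ and $3$. For $6 \leq s \leq 11$ it is infinite.
}
\end{example}

\section{Partitions with a forbidden block size}

Fix $k \geq 2$. Let $\fg$ be the free graded Lie algebra on
$V \oplus \Sigma L_k$, with the differential that sends $\Sigma L_k$
identically to $L_k$. Then $\fg$ is acyclic in weight $k$, and $K(\fg)$ has
homology only in weights $0$, $1$ and $k$. Hence $\fg$ is a model for the set
of all sizes different from $k$.

The zeroth homology of $\fg$ is the free $(k-1)$-step nilpotent Lie algebra
$\fm$. Let $U$ be its enveloping algebra. The presentation of $\fm$ by the
generators $V$ and the relations $L_k$ gives an exact sequence
\begin{equation}
0 \to Z \to U \otimes L_k \to U \otimes V \to U \to \FF \to 0,
\label{equation_Z}
\end{equation}
which defines $Z$. By the Poincar\'e--Birkhoff--Witt theorem, the exponential
generating function for the dimensions of $Z$ is
$$ z(x)=\left(1-x+\frac{x^k}{k}\right)
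\exp\left(x+\frac{x^2}{2}+\cdots+\frac{x^{k-1}}{k-1}\right)-1. $$
Let $\lie_a$ be the Frobenius characteristic of $L([a])$. In characteristic
zero the Frobenius characteristic of $Z$ is the sum of plethysms
$$ \zeta=(1-\lie_1+\lie_k) \cdot
\sum_{m \geq 0} h_m[\lie_1+\cdots+\lie_{k-1}]-1, $$
where $h_m$ is the complete symmetric function.

The next lemma is the Lie analogue of the fact that the universal cover of a
two-dimensional complex is homotopy equivalent to a wedge of $2$-spheres.

\begin{lemma}
Let $\fa$ be the kernel of the map $\fg \to \fm$. Then $H_1(\fa) \cong Z$, and
$H_*(\fa)$ is the free graded Lie algebra on $H_1(\fa)$.
\label{lemma_cover}
\end{lemma}
\begin{proof}
By Shapiro's lemma, the homology of $K(\fa)$ is the Lie algebra homology of
$\fg$ with coefficients in $U$. Since $\fg$ is free, it is computed by the
complex $U \otimes L_k \to U \otimes V \to U$. By~\eqref{equation_Z} it is
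$\FF$ in degree $0$ and $Z$ in degree $2$.

For non-empty $A$, the complex $K(\fa)(A)$ contains $\Sigma\fa(A)$. The
quotient is filtered by tensor products of two or more complexes
$\Sigma\fa(B)$ with $B \subsetneq A$. Since $H_0(\fa)=0$, the quotient has
homology only in degrees at least $4$. Hence $H_1(\fa) \cong Z$.

Choosing representing cycles gives a map to $\fa$ from the free graded Lie
algebra on $\Sigma Z$, with zero differential. This map induces a
quasi-isomorphism of Chevalley--Eilenberg complexes. By the same filtration
and induction on $A$, it is itself a quasi-isomorphism.
\end{proof}

\begin{theorem}
Let $n>k \geq 2$. Over any field, the $\SSSS_n$-module
$\HH^{n-j-3}(\Delta_n^{\neq k}) \otimes \sgn$ is the part of bracket length
$j$ and degree $[n]$ in the free graded Lie algebra on $\Sigma Z$.
The integral homology is free. It vanishes in dimensions greater than $n-4$,
and for $j \geq 1$ its rank in dimension $n-j-3$ is
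$$ n! \cdot [x^n] \, \frac{z(x)^j}{j}. $$
Over $\QQ$, its Frobenius characteristic is the degree $n$ part of
$\omega\big((\omega\lie_j)[\zeta]\big)$.
\label{theorem_forbidden}
\end{theorem}
\begin{proof}
We have $\fg([n])=\fa([n])$, so Theorem~\ref{theorem_model} and
Lemma~\ref{lemma_cover} give the first statement. The multilinear part of the
free graded Lie algebra on $j$ odd generators is $L([j]) \otimes \sgn$.
This gives both formulas. The ranks do not depend on the field, so there is no
torsion.
\end{proof}

For $k<n<2k$ we recover the representation
$\omega(\lie_k \lie_1^{n-k}-\lie_n)$ found by Sundaram~\cite{Sundaram}.
We turn to the homotopy type.

\begin{lemma}
For $k \geq 3$, $n>k$ and $n \geq 7$, the complex $\Delta_n^{\neq k}$ is
simply connected.
\label{lemma_simply}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the complex whose vertices are the sets $B \subseteq [n]$ with
$1<|B|<n$, and whose faces are the families in which any two sets are nested
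or disjoint. It is pure of dimension $n-3$ and shellable~\cite{TZ}. Let $W$ be
the set of vertices of size $k$.

Send each non-empty face of $\Gamma-W$ to the partition whose non-singleton
blocks are the maximal sets of the face. The faces sent to partitions less
than or equal to $\pi$ form a cone, with any non-singleton block of $\pi$ as
apex. By Quillen's Fiber Lemma~\cite[Theorem~10.5]{Bjorner}, the complex
$\Gamma-W$ is homotopy equivalent to $\Delta_n^{\neq k}$.

In general, let $\Gamma$ be pure and shellable of dimension $D$, and suppose
that no face has more than $m$ vertices in $W$. We claim that $\Gamma-W$ is
$(D-m-1)$-connected. Use induction on $D$ and $|W|$. Restoring one vertex
$v \in W$ attaches a cone over the link of $v$ with $W$ deleted. This link is
$(D-m-1)$-connected by induction. So restoring $v$ does not change the
homotopy groups in dimensions at most $D-m-1$, and the claim follows.

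In our case $D-m-1=n-4-\lfloor n/k \rfloor \geq 1$.
\end{proof}

\begin{theorem}
For $n>k \geq 2$, the complex $\Delta_n^{\neq k}$ is homotopy equivalent to a
wedge of spheres.
\label{theorem_wedge}
\end{theorem}
\begin{proof}
The case $k=2$ is due to Bj\"orner and Welker~\cite{BW}, and the case
$n \leq 2k$ is due to Sundaram~\cite{Sundaram}. So we may assume that
$k \geq 3$ and $n \geq 7$, and we use induction on $n$.

Let $\Delta=\Delta_n^{\neq k}$, and let $\Delta'$ be obtained by deleting the
partitions with two blocks. The quotient $\Delta/\Delta'$ is the wedge, over
the deleted partitions $\sigma$, of the suspensions of the open intervals
$(\hz,\sigma)$. Each closed interval is a product of two smaller posets of the
same kind. The proper part of such a product is the suspension of the join of
the proper parts, unless one factor is a point. By induction,
$\Delta/\Delta'$ is a wedge of spheres.

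Let $I=\Pi_n-\{\ho\}$, and let $I'$ consist of the partitions with at least
three blocks. Under the isomorphism $H_j(\fg)([n]) \cong H_{j+2}(K_I)$, the
bracket of two cycles $u$ and $v$ corresponds to
$\pm \Sigma u \cdot \Sigma v$. This element maps to zero in $K_{I'}$.
By Lemma~\ref{lemma_cover}, every class with $j \geq 2$ is a sum of brackets.
So by Proposition~\ref{proposition_model}, the restriction
$\HH^d(\Delta) \to \HH^d(\Delta')$ is zero for $d \leq n-5$, over every field.
Hence $\HH_d(\Delta;\ZZ) \to \HH_d(\Delta/\Delta';\ZZ)$ is split injective for
$d \leq n-5$. We obtain a map from $\Delta$ to a wedge $Y$ of spheres of
dimensions between $2$ and $n-5$ that is a homology isomorphism in dimensions
at most $n-5$.

The complex $\Delta$ has dimension at most $n-3$, and $K(\ZZ,n-4)$ has a cell
structure whose $(n-3)$-skeleton is a sphere. So every integral cohomology
class in dimension $n-4$ is pulled back from a sphere. Choosing a basis gives
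a map $\Delta \to Y \times \prod S^{n-4}$. By cellular approximation it may be
taken to land in the $(n-3)$-skeleton, which is the wedge of the factors.
The resulting map is a homology isomorphism. By Lemma~\ref{lemma_simply} it is
a homotopy equivalence.
\end{proof}

\section{Concluding remarks}

For even $k$ we have found the lowest dimension with non-zero integral
homology, and we have shown that the rational homology starts a linear
distance above it. Is the integral homology non-zero in every dimension in
between? For $k=2$ this is known; see~\cite{Jonsson_torsion}.

For $k=2$ the error term in Theorem~\ref{theorem_rational} has the correct
order, by Bouc's formula. For odd $k$ it can be replaced by a constant, by
Corollary~\ref{corollary_bound}. Can it be replaced by a constant for even
$k \geq 4$?

The bound $j \geq 3s^2$ in Proposition~\ref{proposition_vanishing} is unlikely
to be optimal. Some hypothesis on $j$ is needed, since the matching complex on
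$14$ vertices has $5$-torsion in its lowest homology
group~\cite{Jonsson_torsion}. What is the true threshold? Which primes that do
not divide $k+1$ occur as torsion in higher dimensions? Does the torsion found
here also occur in the homology of free nilpotent groups?

Finally, Theorem~\ref{theorem_model} applies to every set $S$ that contains
$1$. For which sets is there a model as tractable as the two used here?
The next cases to consider are two forbidden sizes, and block sizes that are
not divisible by $d$.

\end{document}
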